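\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\Bk}{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Absolutely Continuous Convolutions via Logarithmic Derivatives]{Absolutely Continuous Convolutions via Logarithmic Derivatives and the Square Fibonacci Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik, Gorodetski, and Solomyak that almost every pair of small coupling constants gives the square Fibonacci Hamiltonian an absolutely continuous density of states measure. The proof also yields their general convolution theorem for $C^2$ families of horseshoes. It rests on one differential inequality, obtained by taking the logarithmic derivative of a product.
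\end{abstract}

\maketitle

\section{Introduction}

\subsection{A Separable Quasicrystal Model}

The best understood model of an electron in a quasicrystal is the Fibonacci Hamiltonian
$$
[H_{\lam,\theta}\psi](n)=\psi(n+1)+\psi(n-1)+\lam\,\mathbf 1_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)\,\psi(n)
$$
on $\ell^2(\Z)$. Here $\alpha=\frac{\sqrt5-1}{2}$, $\lam\ge0$ is the coupling constant, and $\theta\in\T=\R/\Z$ is the phase. Its simplest two-dimensional relative is the square Fibonacci Hamiltonian
\begin{equation}\label{e.square}
H_{\lam_1,\theta_1}\otimes \mathrm{Id}+\mathrm{Id}\otimes H_{\lam_2,\theta_2}\quad\text{on }\ell^2(\Z^2).
\end{equation}
Averaging the spectral measure of $\delta_0$ over the phases gives the density of states measures $\nu_\lam$ and $\nu^{(2)}_{\lam_1,\lam_2}$ of the two models. These are also the limiting eigenvalue distributions in large boxes. The unitary group generated by \eqref{e.square} is a tensor product, so the Fourier transform of $\nu^{(2)}_{\lam_1,\lam_2}$ factors, and
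\begin{equation}\label{e.conv}
\nu^{(2)}_{\lam_1,\lam_2}=\nu_{\lam_1}*\nu_{\lam_2}.
\end{equation}

For positive couplings both factors are singular \cite{S89}. Nevertheless, Damanik, Gorodetski, and Solomyak \cite{DGS} proved that the convolution is absolutely continuous for almost every small pair $(\lam_1,\lam_2)$. They noted that, by \cite{DGY}, this extends to almost every pair with $\dim\nu_{\lam_1}+\dim\nu_{\lam_2}>1$. When the sum is less than one, the convolution is singular \cite{DG18}.

Their result comes from a general theorem on convolutions of a fixed measure with measures projected from a family of horseshoes. The purpose of this paper is to give a short proof of both the general theorem and its application, with no added hypotheses. These are Theorems~\ref{t.hyp} and~\ref{t.fib} below.

\subsection{Convolutions and the Transversality Method}

Let a Cantor set move with a parameter $\lam$, and let $\phi(\lam)$ be the difference of two of its points. The transversality method turns lower bounds for $|\phi'|$ into absolute continuity for almost every $\lam$. It goes back to the proofs of Marstrand's projection theorem by Kaufman \cite{Ka} and Mattila \cite[Theorem~9.7]{Mat}. Peres and Solomyak \cite{PeSo} applied it to convolutions with homogeneous self-similar measures.

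The discovery of \cite{DGS} is that a strictly monotone Lyapunov exponent supplies the required bound for nonlinear sets. One follows two orbits until they separate, and applies the ergodic theorem to the $\lam$-derivative of the expansion rate. We keep this idea and simplify its implementation in two ways.

First, we compare $\phi'$ only with $\phi$. The criterion in \cite[Section~2]{DGS} asks for separate exponential bounds on distances, on sublevel sets of $\phi$, and on measures of cylinders, with two inequalities among the three exponents. We show that the single inequality $\phi'/\phi\ge1$ is enough. It bounds the relevant integral by a product of two Riesz potentials, and these are finite by the definition of dimension. The exponents, the truncations by Egorov's theorem, and the entropy estimates are then unnecessary.

Second, we follow the distance from one orbit to the \emph{stable manifold} of the other, whereas \cite{DGS} follows their distance along the iterates of a curve. In the usual charts that straighten the invariant manifolds, our distance is multiplied at each step by a $C^1$ function of the position and the parameter. Thus $\phi$ is an exact product, and $\phi'/\phi$ is a Birkhoff sum up to a small error. This replaces the comparison of tangent directions and the expansion of long compositions in \cite[Proposition~3.9 and Lemmas~3.10--3.12]{DGS}.

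Among later papers, the closest is that of Gorodetski and Northrup \cite{GN}. They estimate $\phi'$ directly for nearly affine Cantor sets and then invoke the criterion of \cite{DGS}. Two recent results use deeper tools and exclude no parameters. Leclerc \cite{Le} proved power Fourier decay of $\nu_\lam$ at small coupling, with an unspecified exponent. Algom, Rodriguez Hertz, and Wang \cite{ARW} proved absolute continuity of a convolution whose dimensions sum to more than one, when one factor is self-conformal for a $C^2$ system not conjugate to a linear one and the other is self-conformal or Ahlfors--David regular. Neither statement contains the theorems considered here.

\subsection{Structure of the Paper}

Section~\ref{s.crit} contains the criterion, and Section~\ref{s.hyp} verifies it for horseshoes. Section~\ref{s.fib} gives the application, using the same description of the one-dimensional model as \cite{DGS}. Section~\ref{s.q} lists what remains open. The appendix derives the classical charts from the implicit function theorem. No result of \cite{DGS} is used in the proofs.

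\section{A Differential Criterion for the Absolute Continuity of Convolutions}\label{s.crit}

Write $\Lk^1$ for Lebesgue measure and $B_r(x)=[x-r,x+r]$. By the dimension of a Borel probability measure $\eta$ on $\R$ we mean its lower Hausdorff dimension,
$$
\dim\eta=\operatorname*{ess\,inf}_{x\sim\eta}\ \liminf_{r\downarrow0}\frac{\log\eta(B_r(x))}{\log r}\in[0,1].
$$
For an exact-dimensional measure this is the usual dimension. Summation over dyadic annuli shows that if $0<s<\dim\eta$, then
\begin{equation}\label{e.pot}
\int|x-y|^{-s}\,d\eta(y)<\infty\quad\text{for $\eta$-a.e.\ }x.
\end{equation}
We also use the differentiation theorem \cite[Theorem~2.12]{Mat}: a finite Borel measure $m$ on $\R$ is absolutely continuous if its lower density
$$
\underline D(m,x)=\liminf_{r\downarrow0}\frac{m(B_r(x))}{2r}
$$
is finite for $m$-a.e.\ $x$.

Let $\mu$ be a Borel probability measure on a compact metric space $\Omega$, and let $I=[\lam_-,\lam_+]$. Let $\Pi_\lam(\om)\in\R$ be continuous in $(\lam,\om)\in I\times\Omega$ and $C^1$ in $\lam$. Put
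$$
\nu_\lam=\mu\circ\Pi_\lam^{-1},\qquad \phi_{\om,\tau}(\lam)=\Pi_\lam(\tau)-\Pi_\lam(\om).
$$

\begin{prop}\label{p.crit}
Suppose that for $\mu$-a.e.\ $\om$, all $\tau$ in some neighborhood of $\om$ satisfy
\begin{equation}\label{e.ineq}
\phi_{\om,\tau}\,\phi_{\om,\tau}'\ge\phi_{\om,\tau}^2\quad\text{on }I.
\end{equation}
If $\dim\eta+\dim\nu_{\lam_-}>1$, then $\eta*\nu_\lam\ll\Lk^1$ for a.e.\ $\lam\in I$.
\end{prop}

\begin{remark}
The model case is $\Pi_\lam(\om)=\sum_{j\ge0}\om_j\lam^j$ with $\om_j\in\{0,1\}$ and $I\subset(0,\frac12)$. If $\om$ and $\tau$ first differ in place $n$, then $\phi'/\phi=n/\lam+O(1)$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{p.crit}]
Choose $s\in(0,1)$ with $s<\dim\eta$ and $1-s<\dim\nu_{\lam_-}$. We claim that if $\phi$ satisfies \eqref{e.ineq}, then for all $v\in\R$ and $r>0$,
\begin{equation}\label{e.level}
\Lk^1\{\lam\in I:|v+\phi(\lam)|\le r\}\le\frac{Cr}{|v|^{s}\,|\phi(\lam_-)|^{1-s}},\qquad C=4+2|I|.
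\end{equation}
We may assume that the denominator is not zero. It is at most $\Delta=\max\{|v|,|\phi(\lam_-)|\}$, so \eqref{e.level} is trivial for $r>\Delta/2$. Let $r\le \Delta/2$. By \eqref{e.ineq}, $|\phi|$ is nondecreasing, so $\phi$ has no zeros and is monotone. Hence the set in \eqref{e.level} is an interval. On it, $\phi$ varies by at most $2r$, while
$$
|\phi'|\ge|\phi|\ge\max\{|v|-r,|\phi(\lam_-)|\}\ge \Delta/2.
$$
Its length is therefore at most $4r/\Delta$, which proves the claim.

For $U$ in a countable base of $\Omega$, let $G_U$ be the set of $\om\in U$ such that \eqref{e.ineq} holds for all $\tau\in U$. It is closed in $U$, since \eqref{e.ineq} says that $e^{-2\lam}\phi_{\om,\tau}(\lam)^2$ is nondecreasing. The sets $G_U$ cover almost all of $\Omega$. So it suffices to fix one of them, $G$, and to treat
$$
m_\lam=\eta*\big(\mu|_G\circ\Pi_\lam^{-1}\big).
$$
For $x\in\R$ and $\om\in G$ we have
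$$
m_\lam\big(B_r(x+\Pi_\lam(\om))\big)=(\eta\times\mu|_G)\{(y,\tau):|y-x+\phi_{\om,\tau}(\lam)|\le r\}.
$$
Fatou's lemma, Fubini's theorem, and \eqref{e.level} give
$$
\int_I\underline D\big(m_\lam,x+\Pi_\lam(\om)\big)\,d\lam\le\frac C2\int\frac{d\eta(y)}{|y-x|^s}\int\frac{d\nu_{\lam_-}(t)}{|t-\Pi_{\lam_-}(\om)|^{1-s}}.
$$
By \eqref{e.pot}, the right side is finite for $(\eta\times\mu|_G)$-a.e.\ $(x,\om)$. By Fubini's theorem again, for a.e.\ $\lam$ the lower density of $m_\lam$ is finite $m_\lam$-almost everywhere. For these $\lam$ we have $m_\lam\ll\Lk^1$.
\end{proof}

\section{Convolutions with Projections of Hyperbolic Measures}\label{s.hyp}

The following \emph{assumptions hold throughout this section}. Let $J$ be a compact interval, and let $f_\lam$, $\lam\in J$, be diffeomorphisms of a surface $M$, with $f_\lam(p)$ of class $C^2$ in $(\lam,p)$. Each $f_\lam$ has a horseshoe $\Lambda_\lam$, that is, a totally disconnected, transitive, locally maximal hyperbolic set of saddle type. A fixed two-sided topological Markov chain $\sigma:\Sigma_A\to\Sigma_A$ is conjugated to $f_\lam|_{\Lambda_\lam}$ by maps $h_\lam:\Sigma_A\to\Lambda_\lam$ that depend continuously on $\lam$. Fix an ergodic probability measure $\mu$ on $\Sigma_A$, and let $\chi(\lam)$ be the unstable Lyapunov exponent of $f_\lam$ for the measure $\mu\circ h_\lam^{-1}$.

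Let $\gamma_\lam:\R\to M$ be a $C^2$ family of curves transversal to the stable manifolds of $\Lambda_\lam$. Let $\Omega\subseteq\Sigma_A$ be open and closed with $\mu(\Omega)>0$, for example $\Sigma_A$ itself or an element of a Markov partition. We are given a projection along stable manifolds. By this we mean a continuous function $\Pi_\lam(\om)\in\R$ on $J\times\Omega$ such that
$$
p_\om(\lam):=\gamma_\lam(\Pi_\lam(\om))
$$
is joined to $h_\lam(\om)$ by a stable arc of uniformly bounded length. Let $\nu_\lam$ be the image of $\mu|_\Omega/\mu(\Omega)$ under $\Pi_\lam$.

\begin{theorem}\label{t.hyp}
The function $\chi$ is $C^1$ in the interior of $J$. Let $\eta$ be a Borel probability measure on $\R$ such that
$$
\dim\eta+\dim\nu_\lam>1\quad\text{for all }\lam\in J.
$$
Then $\eta*\nu_\lam\ll\Lk^1$ for almost every $\lam$ with $\chi'(\lam)\ne0$. In particular, if $\chi$ is analytic and not constant, this holds for almost every $\lam\in J$.
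\end{theorem}

\begin{remark}
This contains Theorems~3.2 and~3.7 of \cite{DGS}. There $\eta$ is assumed exact-dimensional, and it is classical that $\nu_\lam$ is exact-dimensional, of dimension $h_\mu(\sigma)/\chi(\lam)$; see \cite{Man,Y}. So the dimensions in \cite{DGS} agree with ours. The proof below does not use this fact.
\end{remark}

We need the stable manifold theorem with a parameter \cite{HP,Ir,Ro}, in the following form. The appendix gives the derivation.

\begin{lemma}\label{l.charts}
For every interior point $\lam_0$ of $J$, there are a compact interval $I$ with $\lam_0$ in its interior, closed squares $Q=[-\rho,\rho]^2\subset Q'$, a number $\kappa\in(0,1)$, and embeddings $\Psi_{\lam,\om}:Q'\to M$ for $\lam\in I$, $\om\in\Sigma_A$, with the following properties.
\begin{itemize}
\item[(a)] $\Psi_{\lam,\om}(0)=h_\lam(\om)$, and the $x$-axis and $y$-axis parametrize the local unstable and stable manifolds of this point. The map $(\lam,z)\mapsto\Psi_{\lam,\om}(z)$ is $C^2$ and varies continuously with $\om$ in the $C^2$ topology.
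\item[(b)] For $z=(x,y)\in Q$,
$$
\Psi_{\lam,\sigma\om}^{-1}\circ f_\lam\circ\Psi_{\lam,\om}(z)=\big(a_\om(\lam,z)\,x,\ b_\om(\lam,z)\,y\big),
$$
where $a_\om,b_\om\in C^1(I\times Q)$ vary continuously with $\om$, and $|a_\om|^{-1},|b_\om|\le\kappa$.
\item[(c)] The first derivatives of $(\lam,y)\mapsto f_\lam^j(\Psi_{\lam,\om}(0,y))$ are bounded uniformly in $j\ge0$ and $\om$.
\item[(d)] If $f_\lam(p)$ is real analytic in $(\lam,p)$, then $\lam\mapsto a_{\bullet}(\lam,0)\in C(\Sigma_A)$ is real analytic.
\end{itemize}
\end{lemma}

Fix such an interval $I$. Since $a_\om(\lam,0)$ is the multiplier in the unstable direction,
\begin{equation}\label{e.chi}
\chi(\lam)=\int\log|a_\om(\lam,0)|\,d\mu(\om),\qquad\chi'(\lam)=\int\xi(\lam,\om)\,d\mu(\om),
\end{equation}
where $\xi(\lam,\om)=\partial_\lam\log|a_\om(\lam,0)|$ is continuous on $I\times\Sigma_A$.

Replacing $\gamma_\lam$, $\Omega$, $\Pi_\lam$ by $f_\lam^m\circ\gamma_\lam$, $\sigma^m\Omega$, $\Pi_\lam\circ\sigma^{-m}$ preserves the assumptions and the measures $\nu_\lam$. For large $m$ it makes the stable arcs short. We may therefore assume that
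\begin{equation}\label{e.local}
p_\om(\lam)\in\Psi_{\lam,\om}\big(\{0\}\times[-\rho/2,\rho/2]\big)\quad\text{for all }\lam\in I,\ \om\in\Omega.
\end{equation}

\begin{prop}\label{p.log}
The function $\Pi_\lam(\om)$ is $C^1$ in $\lam\in I$. If $\tau\in\Omega$ is close to $\om\in\Omega$ and $\phi_{\om,\tau}(\lam)\ne0$, then
\begin{equation}\label{e.log}
\frac{\phi_{\om,\tau}'(\lam)}{\phi_{\om,\tau}(\lam)}=-\sum_{j=0}^{n-1}\xi(\lam,\sigma^j\om)+o(n)
\end{equation}
for an integer $n=n(\lam,\om,\tau)$ that tends to infinity as $\tau\to\om$. Both this limit and the error term are uniform in $\lam\in I$.
\end{prop}

\begin{proof}
Primes denote total derivatives in $\lam$. All bounds are uniform in $\lam,\om,\tau,j,n$.

\emph{The initial point.} For $t$ near $\Pi_\lam(\om)$, let $X_\om(\lam,t)$ be the first coordinate of $\Psi_{\lam,\om}^{-1}(\gamma_\lam(t))$. It has bounded derivatives up to order two and vanishes at $t=\Pi_\lam(\om)$. By transversality and compactness, $|\partial_tX_\om|$ is bounded below near this point. The implicit function theorem shows that $\Pi_\lam(\om)$ is $C^1$ in $\lam$ with bounded derivative. The same is then true of the $y$-coordinate of $p_\om$ in \eqref{e.local}, so (c) gives
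\begin{equation}\label{e.speed}
\big|\big(f_\lam^j(p_\tau(\lam))\big)'\big|\le C\quad\text{for all }\tau\in\Omega,\ j\ge0.
\end{equation}
Let $\tau$ be close to $\om$, and put $\phi=\phi_{\om,\tau}$. We view the orbit of $p_\tau$ in the charts along the orbit of $\om$:
$$
z_j=(x_j,y_j)=\Psi_{\lam,\sigma^j\om}^{-1}\big(f_\lam^j(p_\tau(\lam))\big).
$$
The point $z_0$ lies in the interior of $Q$, and
\begin{equation}\label{e.start}
x_0=c\,\phi,\qquad c=\int_0^1\partial_tX_\om\big(\lam,\Pi_\lam(\om)+u\phi\big)\,du,\qquad c'/c=O(1).
\end{equation}

\emph{The products.} As long as $z_j\in Q$, we have $x_{j+1}=a_jx_j$ and $y_{j+1}=b_jy_j$, where $a_j=a_{\sigma^j\om}(\lam,z_j)$ and $b_j=b_{\sigma^j\om}(\lam,z_j)$. Fix $\lam$ with $\phi(\lam)\ne0$. Then $|x_j|$ grows geometrically and $|y_j|$ does not increase, so there is a first $n$ with $|x_n|\ge\rho$. The $a_j$ are bounded and $x_0\to0$ uniformly as $\tau\to\om$, so $n\to\infty$ uniformly. For $0\le j\le n$,
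\begin{equation}\label{e.prod}
x_j=x_n\prod_{i=j}^{n-1}a_i^{-1},\qquad y_j=y_0\prod_{i=0}^{j-1}b_i.
\end{equation}
Since $z_0,\dots,z_{n-1}$ are interior to $Q$, these identities hold at nearby parameters with the same $n$, and we may differentiate them.

By \eqref{e.speed} and (a), $z_0',\dots,z_n'$ are bounded. Thus each factor $a_i^{-1}$ or $b_i$ has a bounded derivative, as well as modulus at most $\kappa$. The product rule yields
\begin{equation}\label{e.small}
|z_j|+|z_j'|\le C(n-j+1)\kappa^{n-j}+C(j+1)\kappa^j.
\end{equation}

\emph{The logarithmic derivative.} From \eqref{e.start}, the case $j=0$ of \eqref{e.prod}, and $|x_n|\ge\rho$, we get
$$
\frac{\phi'}{\phi}=\frac{x_n'}{x_n}-\frac{c'}{c}-\sum_{j=0}^{n-1}\frac{a_j'}{a_j}=O(1)-\sum_{j=0}^{n-1}\frac{a_j'}{a_j}.
$$
By the chain rule,
$$
\frac{a_j'}{a_j}=\big(\partial_\lam\log|a_{\sigma^j\om}|\big)(\lam,z_j)+O(|z_j'|).
$$
So $a_j'/a_j-\xi(\lam,\sigma^j\om)$ is bounded. By \eqref{e.small} and uniform continuity, it tends to zero uniformly as $\min\{j,n-j\}\to\infty$. The sum of these differences is therefore $o(n)$.
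\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hyp}]
By \eqref{e.chi}, $\chi$ is $C^1$. The set of interior points of $J$ where $\chi'\ne0$ is covered by countably many intervals $I$ as above on which $\chi'$ has no zero. Fix one. Reversing the parameter if necessary, we have $\chi'\le-\delta<0$ on $I$.

By Birkhoff's theorem, for $\mu$-a.e.\ $\om$ the averages $\frac1n\sum_{j<n}\xi(\lam,\sigma^j\om)$ converge to $\chi'(\lam)$ at every rational $\lam\in I$. They are equicontinuous in $\lam$, so they converge uniformly on $I$. For such $\om$ and all $\tau$ close enough to it, \eqref{e.log} gives
$$
\frac{\phi_{\om,\tau}'(\lam)}{\phi_{\om,\tau}(\lam)}\ge\delta n-o(n)\ge1
$$
at every $\lam\in I$ with $\phi_{\om,\tau}(\lam)\ne0$. At a zero of $\phi_{\om,\tau}$, the inequality \eqref{e.ineq} is trivial. Now apply Proposition~\ref{p.crit} to $\mu|_\Omega/\mu(\Omega)$.
\end{proof}

\section{Application to the Square Fibonacci Hamiltonian}\label{s.fib}

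We return to the density of states measures $\nu_\lam$ of the introduction and write $d_\lam=\dim\nu_\lam$. The next statement is \cite[Theorem~4.1]{DGS}, together with the extensions in \cite[Remark~4.2]{DGS}.

\begin{theorem}\label{t.fib}
For every $\lam_1\ge0$, the measure $\nu^{(2)}_{\lam_1,\lam_2}$ is absolutely continuous for almost every $\lam_2>0$ such that $d_{\lam_1}+d_{\lam_2}>1$. It is thus absolutely continuous for almost every pair satisfying this inequality. In particular, there is $\lam^*>0$ such that this holds for almost every $(\lam_1,\lam_2)\in[0,\lam^*)^2$.
\end{theorem}

The trace map $T(x,y,z)=(2xy-z,x,y)$ preserves $G=x^2+y^2+z^2-2xyz-1$. The invariant surface $S_\lam=\{G=\lam^2/4\}$ contains the line
$$
\gamma_\lam(E)=\Big(\frac{E-\lam}2,\frac E2,1\Big),\qquad E\in\R.
$$
We use the following known facts about the one-dimensional model, valid for $\lam>0$.
\begin{itemize}
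\item[(F1)] The points of $S_\lam$ with bounded full orbit form a horseshoe $\Lambda_\lam$ \cite{Can,Cas,DG09}. By structural stability, these horseshoes are coded by one Markov chain $\Sigma_A$, continuously in $\lam$.
\item[(F2)] The line $\gamma_\lam$ is transversal to the stable manifolds of $\Lambda_\lam$. See \cite{DG09} for small $\lam$ and \cite[Theorem~1.5]{DGY} for all $\lam$.
\item[(F3)] Let $\mu$ be the measure of maximal entropy on $\Sigma_A$. There are an element $\Omega$ of a Markov partition and a continuous family of projections $\Pi_\lam$ to $\gamma_\lam$ along stable manifolds, such that $\nu_\lam$ is the image of $\mu|_\Omega/\mu(\Omega)$ \cite[Claim~3.2]{DG12}.
\item[(F4)] The measure $\nu_\lam$ is exact-dimensional, $d_\lam=h_{\rm top}(\sigma)/\chi(\lam)\in(0,1)$, and $d_\lam\to1$ as $\lam\downarrow0$ \cite[Theorem~1.1 and its proof]{DG12}.
\end{itemize}
In \cite{DG12}, (F3) and (F4) are proved on any interval $(0,\lam_0)$, $\lam_0\le\infty$, on which (F2) holds. In particular, \cite{DGY} is not needed at small coupling.

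\begin{proof}[Proof of Theorem~\ref{t.fib}]
By (F1)--(F3), the assumptions of Section~\ref{s.hyp} hold for $f_\lam=T|_{S_\lam}$ on every compact interval $J\subset(0,\infty)$, except that the surface varies with $\lam$. This is harmless. After the normalization \eqref{e.local}, only a neighborhood of $\Lambda_{\lam_0}$ is used, through finitely many disjoint coordinate patches. The critical values of $G$ are $-1$ and $0$, so near any point of $S_{\lam_0}$ two of the functions $x,y,z$ are coordinates on all nearby $S_\lam$. In these coordinates $f_\lam(p)$ is analytic in $(\lam,p)$.

Lemma~\ref{l.charts}(d) and \eqref{e.chi} now show that $\chi$ is analytic on $(0,\infty)$; other proofs are in \cite{DGS,Po}. By (F4), $\chi$ is not constant, so the zeros of $\chi'$ are isolated. Also $d_\lam$ is continuous, so $\{\lam>0:d_{\lam_1}+d_\lam>1\}$ is a countable union of compact intervals. Apply Theorem~\ref{t.hyp} on each of them with $\eta=\nu_{\lam_1}$. By \eqref{e.conv}, this proves the first assertion.

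The second follows from Fubini's theorem, because the set of good pairs is Borel. Indeed, $m=\nu^{(2)}_{\lam_1,\lam_2}$ is weakly continuous in the pair. It is absolutely continuous exactly when for each $k$ there is $l$ such that $m(O)\le1/k$ for all open $O$ with $\Lk^1(O)<1/l$. For fixed $k$ and $l$ this is a closed condition.

Finally, (F4) provides $\lam^*>0$ with $d_\lam>\frac12$ on $(0,\lam^*)$.
\end{proof}

\section{Remaining Questions}\label{s.q}

The following problems were raised in \cite[Section~5]{DGS}, and our argument does not settle them.

\begin{enumerate}
\item Is $\nu^{(2)}_{\lam_1,\lam_2}$ absolutely continuous for every small pair? Any proof that integrates over $\lam$ leaves an exceptional set. It would be interesting to know whether the methods of \cite{ARW} and \cite{Le} can be combined to remove it.

\item Is $\nu_\lam*\nu_\lam$ absolutely continuous for almost every small $\lam$? Here the constant $v$ in \eqref{e.level} becomes a second difference that also obeys \eqref{e.log}. Where $v+\phi$ vanishes, the leading terms of $v'$ and $\phi'$ cancel.
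\end{enumerate}

\appendix

\section{Stable Manifolds and Parameters}

We prove Lemma~\ref{l.charts}. The method is classical. Following Hirsch and Pugh \cite{HP}, one treats the horseshoe as a single fixed point in a Banach space. Following Irwin \cite{Ir} and Robbin \cite{Ro}, one finds its stable manifold by solving for a whole orbit. Below, ``smooth'' means $C^2$, or real analytic in the situation of (d).

\begin{proof}[Proof of Lemma~\ref{l.charts}]
Being compact and totally disconnected, $\Lambda_{\lam_0}$ is covered by finitely many disjoint coordinate patches. So we may regard a neighborhood of it as an open subset of $\R^2$. For the same reason there are continuous vectors $e^u(\om)$, $e^s(\om)$ spanning the unstable and stable directions at $h_{\lam_0}(\om)$. Take them of unit length in an adapted metric, so that $Df_{\lam_0}$ strictly expands $e^u$ and strictly contracts $e^s$. They split $\Bk=C(\Sigma_A,\R^2)$ as $\Bk^u\oplus\Bk^s$, with projections $P^u$ and $P^s$.

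The map $F_\lam(g)=f_\lam\circ g\circ\sigma^{-1}$ is smooth near $(\lam_0,h_{\lam_0})\in\R\times\Bk$, and so is its termwise action on bounded sequences. This follows from Taylor's formula and the uniform continuity of the second derivatives of $f$, or from Cauchy's estimates in the analytic case. The operator $L=DF_{\lam_0}(h_{\lam_0})$ contracts $\Bk^s$, and $L^{-1}$ contracts $\Bk^u$. Hence $\mathrm{Id}-L$ is invertible, and the fixed point $h_\lam$ of $F_\lam$ is smooth in $\lam$.

Consider the following equations for $(g_j)_{j\ge0}\in\ell^\infty(\Bk)$:
$$
g_{j+1}=F_\lam(g_j),\qquad P^s(g_0-h_\lam)=y\,e^s.
$$
For $y=0$ they are solved by $g_j\equiv h_\lam$. At $\lam_0$, the linearized system $v_{j+1}-Lv_j=w_j$, $P^sv_0=u$ has the unique bounded solution
$$
v_j=L^ju+\sum_{0\le i<j}L^{j-1-i}P^sw_i-\sum_{i\ge j}L^{j-1-i}P^uw_i.
$$
The implicit function theorem gives a solution $(g_j(\lam,y))_{j\ge0}$ near $(\lam_0,0)$ that is smooth as a map into $\ell^\infty(\Bk)$. Put $\psi^s=g_0$. Then
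\begin{equation}\label{e.orbit}
f_\lam^j\big(\psi^s(\lam,y)(\om)\big)=g_j(\lam,y)(\sigma^j\om),
\end{equation}
and this point is close to $f_\lam^j(h_\lam(\om))$ for all $j\ge0$. So the curve $y\mapsto\psi^s(\lam,y)(\om)$ lies in the local stable manifold of $h_\lam(\om)$. It is a regular parametrization, since its velocity has $e^s$-component $1$. The same construction for $f_\lam^{-1}$ gives a parametrization $\psi^u(\lam,x)(\om)$ of the local unstable manifold. Define
$$
\Psi_{\lam,\om}(x,y)=\psi^u(\lam,x)(\om)+\psi^s(\lam,y)(\om)-h_\lam(\om).
$$
The columns of $D\Psi_{\lam_0,\om}(0)$ are $e^u(\om)$ and $e^s(\om)$. By compactness, these maps embed a common square $Q'$ for $\lam$ near $\lam_0$. This gives (a), and \eqref{e.orbit} gives (c).

On a smaller square $Q$, the map $(\Phi_1,\Phi_2)=\Psi_{\lam,\sigma\om}^{-1}\circ f_\lam\circ\Psi_{\lam,\om}$ is defined and preserves both axes. It therefore has the form in (b), with the $C^1$ functions
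$$
a_\om=\int_0^1\partial_x\Phi_1(\lam,tx,y)\,dt,\qquad b_\om=\int_0^1\partial_y\Phi_2(\lam,x,ty)\,dt.
$$
We have $|a_\om(\lam_0,0)|>1>|b_\om(\lam_0,0)|$ for all $\om$. Shrinking $I$ and $Q$ gives the bounds in (b).

Finally, $a_\om(\lam,0)$ is the $e^u(\sigma\om)$-component of $Df_\lam(h_\lam(\om))\,\partial_x\psi^u(\lam,0)(\om)$. In the analytic case this is an analytic function of $\lam$ with values in $C(\Sigma_A)$, which proves (d).
\end{proof}

\end{document}
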